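\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bp}{\bm{p}}

\begin{document}

\title{Sequence Reconstruction under Insertions, Deletions, and Substitutions: Structure, Asymptotic Solution, and Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levenshtein's sequence reconstruction problem asks for the largest intersection of two error balls centered at distinct $q$-ary sequences of length $n$. One more than this number is the number of distinct reads needed to identify a transmitted sequence. The answer is classical when all errors have the same type. For mixtures of insertions, deletions, and substitutions, it has been found only for a few channels with at most three errors. We determine its leading term for every fixed alphabet and every fixed mixture. Our results are as follows.
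\begin{itemize}
\item For $t\geq2$ edits of arbitrary types, the largest intersection has order $n^t$, the order of a largest ball, and we give the coefficient in closed form. We also determine the coefficient for centers at edit distance at least $d$, for every $d\leq4\lfloor t/2\rfloor$. For the remaining $d\leq 2t$, the order is $n^{t-1}$.
\item For $a$ deletions, $b$ insertions, and $s$ substitutions, with at least two types present, the order is $n^{a+b+s}$ if $b\geq1$ and $n^{a+s-1}$ if $b=0$. We determine the coefficient in both cases.
\item Every code with minimum edit distance $d$ and redundancy $O(\log n)$ has a subcode of at least half its size for which $O(n^{t-\lceil d/2\rceil}\log^{2t}n)$ reads suffice against $t$ edits.
\end{itemize}
\end{abstract}

\section{Introduction}

In the sequence reconstruction problem of Levenshtein \cite{Lev-IT,Lev-JCTA}, a receiver obtains several distinct elements of the error ball $\cB(\bx)$ of an unknown sequence $\bx\in\Sigma_q^n$. Recovery is guaranteed exactly when the number of reads exceeds the largest intersection of two balls. A main application is DNA storage, where one read may contain insertions, deletions, and substitutions together. In this paper, we solve the problem asymptotically for such channels, with the alphabet size and the number of errors fixed.

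Earlier results fall into two groups. The first concerns $t$ errors of a single type.
\begin{itemize}
\item For arbitrary distinct centers, Levenshtein \cite{Lev-IT,Lev-JCTA} found the exact answer for substitutions, for insertions, and for deletions. In each case it has order $n^{t-1}$.
\item For centers from a code correcting $\ell-1$ errors, the order falls to $n^{t-\ell}$. See \cite{Lev-IT} for substitutions and Sala et al.\ \cite{Sala} for insertions. For deletions, see Gabrys and Yaakobi \cite{GY}, Pham et al.\ \cite{PGK}, and Sun and Ge \cite{SG25,SG26}.
\end{itemize}
The second group concerns mixed errors, and has advanced one channel at a time.
\begin{itemize}
\item Cai et al.\ \cite{Cai} treated a single edit of unknown type.
\item Abu-Sini and Yaakobi \cite{AY} solved the binary problem for one insertion and one substitution. The answer is $n^2/4+O(n)$, so the order $n^{t-1}$ does not persist for all mixtures.
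\item For centers at Hamming distance at least two, Song et al.\ obtained $2qn+O(1)$ for one deletion and one substitution \cite{SCQ1}, and
\begin{equation}\label{eq:song}
(q^2-1)n^2-(3q^2+5q-5)n+O(1)
\end{equation}
for one deletion and two substitutions \cite{SCQ2}. Li et al.\ \cite{LSG} designed reconstruction codes for the former channel.
\end{itemize}
The limited understanding of mixed channels is emphasized in \cite{SCQ2}. To our knowledge, even the order of growth has not been determined for general mixtures.

Our method resembles an idea of Sun and Ge \cite[Section III]{SG25}, which builds on Alon et al.\ \cite{Alon}. They embed a common subsequence in the leftmost way into both centers, and read the two embeddings together. We do the same for a common descendant under arbitrary edits. An error can then be placed freely only if both centers pay for it, and every other error has $O(1)$ possible positions. This reduces the leading term to a short list of local configurations.

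For a single error type, almost all of a large intersection lies in balls around a bounded number of common descendants \cite[Section IV]{SG25}, \cite{SG26}. Our list shows how this fails for mixed errors. For example, a deletion in $(01)^{k+1}$ has the same result as a suitable insertion in $(01)^k$. Hence
\[
(01)^{k+1}\,\bu\,(01)^k\qquad\text{and}\qquad(01)^k\,\bu\,(01)^{k+1}
\]
have $\Omega(k^2)$ common descendants under one deletion and one insertion, whatever $\bu$ is. Only two further exchanges affect the leading terms. Inside a run, a substitution can replace an insertion. Inside an alternating substring, two deletions can replace a substitution. We count the descendants produced by these exchanges and optimize over the centers.

Section \ref{sec:notation} formulates the problem and lists the results. Section \ref{sec:structure} describes typical common descendants. Section \ref{sec:ins} treats channels that allow insertions, and Section \ref{sec:ds} treats deletions with substitutions. Section \ref{sec:codes} gives codes that need fewer reads.

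\section{Notations and Problem Statement}\label{sec:notation}

\subsection{Basic Notations}

Let $\Sigma_q=\{0,\ldots,q-1\}$ with $q\geq2$. For a sequence $\bx$, we write $|\bx|$ for its length and $\bx_{[i,j]}=x_i\cdots x_j$. The empty sequence is $\varnothing$. A \emph{run} is a maximal constant substring. A sequence has \emph{period} $p$ if any two of its symbols at distance $p$ are equal. It is \emph{alternating} if it has period two and is not constant. The coefficient of a monomial $M$ in a power series $F$ is $[M]F$.

The parameters $q$ and $t$ are fixed and $n$ tends to infinity. Implied constants depend only on $q$ and $t$. Logarithms are binary.

\subsection{Error Balls and Read Coverage}

The \emph{edit distance} $d_E(\bx,\by)$ is the least number of insertions, deletions, and substitutions that turn $\bx$ into $\by$. The Hamming distance is $d_H$.

\begin{definition}
Let $\cE_t(\bx)=\{\bw:d_E(\bx,\bw)\leq t\}$. Let $\cB_{a,b,s}(\bx)$ consist of the sequences obtained from $\bx$ by $a$ deletions, $b$ insertions, and at most $s$ substitutions. For this ball we put $t=a+b+s$. For either ball function $\cB$, define
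\[
N(n,d;\cB)=\max\{|\cB(\bx)\cap\cB(\by)|:\bx,\by\in\Sigma_q^n,\ d_E(\bx,\by)\geq d\},
\]
and abbreviate $N(n;\cB)=N(n,1;\cB)$.
\end{definition}

The \emph{read coverage} $\nu(\cC;\cB)$ of a code $\cC\subseteq\Sigma_q^n$ is the largest intersection of balls around two distinct codewords, and its \emph{redundancy} is $n\log q-\log|\cC|$. Thus $N(n,d;\cB)+1$ is the least number of reads that suffices for all codes with minimum edit distance at least $d$.

\begin{problem}\label{prob}
Determine the leading terms of $N(n;\cE_t)$ and $N(n;\cB_{a,b,s})$ for all fixed parameters.
\end{problem}

\subsection{Our Contributions}

Together with the known cases of a single error type \cite{Lev-IT,Lev-JCTA} and a single edit \cite{Cai}, the first two items below solve Problem \ref{prob}.
\begin{itemize}
\item Theorem \ref{thm:edit} gives the leading term of $N(n;\cE_t)$ for all $t\geq2$.
\item Theorems \ref{thm:abs} and \ref{thm:ds} give the leading term of $N(n;\cB_{a,b,s})$ whenever at least two of $a,b,s$ are positive.
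\item Theorem \ref{thm:coded} gives the order of $N(n,d;\cE_t)$ for all $d\leq2t$. It also gives the coefficient, except when $t$ is odd and $d\in\{2t-1,2t\}$. We do not determine the coefficient in that case.
\item Theorem \ref{thm:codes} shows that, for codes with redundancy $O(\log n)$, one more bit reduces the exponent to $t-\lceil d/2\rceil$, up to a polylogarithmic factor.
\end{itemize}

\section{The Structure of Common Descendants}\label{sec:structure}

\subsection{Leftmost Parsings}

Let $\#\notin\Sigma_q$ be an end marker.

\begin{definition}
Let $|\bw|=m$ and $w_{m+1}=\#$. A \emph{parsing} of $\bx$ along $\bw$ is a factorization $\bx\#=\bx^{(1)}\cdots\bx^{(m+1)}$ into possibly empty \emph{pieces}, the last of which is nonempty. At \emph{step} $j$, the \emph{unread part} is $\bx^{(j)}\cdots\bx^{(m+1)}$. An empty piece costs one insertion. A nonempty piece $\bx^{(j)}$ costs $|\bx^{(j)}|-1$ deletions, plus one substitution if its last symbol is not $w_j$. The parsing is \emph{leftmost} if the following hold at every step $j$.
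\begin{itemize}
\item[(L1)] If the unread part begins with $w_j$, then $\bx^{(j)}=w_j$.
\item[(L2)] If $|\bx^{(j)}|\geq2$, then $\bx^{(j)}$ ends with $w_j$.
\end{itemize}
\end{definition}

A parsing is an alignment in which deleted symbols are attached to the next retained symbol. Hence $\bw\in\cE_t(\bx)$ if and only if some parsing has total cost at most $t$. Similarly, $\bw\in\cB_{a,b,s}(\bx)$ if and only if $|\bw|=|\bx|-a+b$ and some parsing costs at most $a$ deletions, $b$ insertions, and $s$ substitutions.

The next lemma is the greedy principle familiar from edit distance algorithms \cite{Ukkonen}, with the three costs kept separate.

\begin{lemma}\label{lem:leftmost}
Every parsing of $\bx$ along $\bw$ can be made leftmost without increasing any of its three costs.
\end{lemma}

\begin{IEEEproof}
Let $j$ be the first step violating (L1) or (L2). Then $j\leq m$ and $|\bx^{(j)}|\neq1$. Let $j'>j$ be the next step with a nonempty piece.

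If $|\bx^{(j)}|\geq2$, keep its first symbol and move the others to the front of $\bx^{(j')}$. The numbers of deletions and insertions are unchanged. No substitution is added, since either step $j$ is now a match or it already contained a substitution.

If $\bx^{(j)}$ is empty, then $\bx^{(j')}$ begins with $w_j\neq\#$. Move this symbol to step $j$. Either the insertion moves to step $j'$, or one insertion and one deletion disappear. No substitution is added.

In both cases the first violation, if any remains, occurs later than before. The lemma follows by iteration.
\end{IEEEproof}

Consider a step of cost one in a leftmost parsing. Let $c$ be the first unread symbol and let $e=w_j$. Then $c\neq e$, and the piece is $\varnothing$, $c$, or $ce$. Accordingly, we define the \emph{edits of $\bx$ at position $i$}, for $1\leq i<|\bx|$, to be:
\begin{itemize}
\item the $q-1$ insertions of a symbol $e\neq x_i$ in front of $x_i$;
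\item the $q-1$ substitutions of $x_i$ by a symbol $e\neq x_i$;
\item the deletion of $x_i$, provided that $x_{i+1}\neq x_i$.
\end{itemize}
A set of edits is \emph{spread} if their positions are pairwise at least two apart. A spread set determines an output $\bw$ and a leftmost parsing of $\bx$ along $\bw$.

\subsection{Free and Pinned Steps}

Put $K=50t$.

\begin{definition}
A \emph{joint parsing} of $(\bx,\by)$ consists of a sequence $\bw$ and leftmost parsings of $\bx$ and $\by$ along $\bw$, each of total cost at most $t$.
\begin{itemize}
\item Step $j$ is \emph{plain} if both pieces equal $w_j$, and \emph{active} otherwise. It is \emph{deleting} if one of its pieces has length at least two.
\item The \emph{position} of a step is the index of the first unread symbol of $\bx\#$. Its \emph{overlap} is the longest common prefix of the two unread parts.
\item An active step is \emph{free} if its overlap has at least $K$ symbols and, in case the step is deleting, at least $K$ runs. Other active steps are \emph{pinned}.
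\item Two free steps at positions $i\leq i'$ are \emph{close} if $i'-i<K$, or if one of them is deleting and $\bx_{[i,i']}$ has fewer than $K$ runs. Free steps are \emph{separated} if no two of them are close.
\end{itemize}
\end{definition}

At a free step, both unread parts begin with the same symbol. By (L1) this symbol is not $w_j$. Therefore \emph{a free step costs at least one on each side}, and there are at most $t$ free steps.

\begin{lemma}\label{lem:count}
Let $\bx$ and $\by$ have lengths at most $n$, and count their joint parsings over all $\bw$.
\begin{itemize}
\item[(i)] All but $O(n^{t-1})$ of them contain $t$ separated free steps.
\item[(ii)] If $t\geq2$, all but $O(n^{t-2})$ of them contain $t-1$ separated free steps.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
A joint parsing is determined by listing, for each of its at most $2t$ active steps, the position, the two pieces, and $w_j$. Apart from the positions, this list has $O(1)$ possibilities.

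By (L1) and (L2), a piece of length at least two has different first and last symbols. Its length is at most $t+1$. Consequently, if a deleting step has an overlap of at least $K$ symbols, then the first $t+1$ symbols of the overlap contain a boundary between runs.

Suppose that the active steps preceding a pinned step are known. Plain steps remove the same symbol from both unread parts, so the overlap of the pinned step ends at a known index $\ell$ of $\bx\#$. If the overlap has fewer than $K$ symbols, the position is within $K$ of $\ell$. Otherwise the step is deleting, and its position is within $t+1$ of one of the last $K$ run boundaries before $\ell$. In both cases there are $O(1)$ choices. Hence the positions of the free steps determine the joint parsing up to $O(1)$ choices.

If two free steps are close, the position of one confines that of the other to $O(1)$ values. This is clear when $i'-i<K$. In the other case, the deleting step is within $t+1$ of one of the $O(K)$ run boundaries nearest to the other step. This proves (i).

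For (ii), the same count disposes of parsings with at most $t-2$ free steps, and of those with exactly $t-1$ free steps that are not separated. Suppose there are $t$ free steps, no $t-1$ of which are separated. Then no vertex of the closeness graph meets all its edges, so the graph contains two disjoint edges or a triangle. Orient each edge towards a step whose position is confined by the other. Every oriented triangle contains a directed path with two edges. In both cases two of the $t$ positions have $O(1)$ choices given the others, which proves (ii).
\end{IEEEproof}

\subsection{Stretches}

A \emph{stretch} $S$ of $\bx$ is a maximal interval of length at least three on which $\bx$ has period two. Put $p_S=1$ if $\bx$ is constant on $S$, and $p_S=2$ if it is alternating. Distinct stretches share at most one position.

A \emph{pump} inserts or removes one period, that is, $p_S$ symbols, in a stretch $S$, keeping its length at least three. The result does not depend on where in $S$ this is done. The first two and last two symbols of $S$ are preserved. Hence the stretches before and after the pump correspond in order, and only the length of $S$ changes. Pumps in different stretches commute, and opposite pumps in one stretch cancel.

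Write $\bx\sim\by$ if $\by$ is obtained from $\bx$ by pumps. In this case, let $\Delta_S$ be the length of a stretch $S$ of $\bx$ minus the length of the corresponding stretch of $\by$. These numbers depend only on $\bx$ and $\by$, and
\begin{equation}\label{eq:dist}
\sum_S\Delta_S=|\bx|-|\by|,\qquad d_E(\bx,\by)\leq\sum_S|\Delta_S|.
\end{equation}

\begin{definition}
Let $i,i+1\in S$. If $S$ is alternating, the deletion of $x_i$ is a \emph{heavy} edit of $S$, and its \emph{light twin} is the insertion of $x_{i+1}$ in front of $x_i$. If $S$ is constant, the substitution of $x_i$ by $e$ is a heavy edit of $S$, and its light twin is the insertion of $e$ in front of $x_i$.
\end{definition}

Twins produce the same symbol of $\bw$, and the heavy piece is one period longer than the light piece. \emph{Exchanging} an edit in a parsing means replacing its piece by that of its twin, with $\bw$ fixed.

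\begin{lemma}\label{lem:structure}
Suppose a joint parsing of $(\bx,\by)$ contains $t$ separated free steps. Then these are its only active steps, and each costs exactly one on each side. The parsing of $\by$ is obtained from that of $\bx$ by exchanges. Moreover, $\bx\sim\by$, and for every stretch $S$,
\begin{equation}\label{eq:delta}
\Delta_S/p_S=(\text{number of heavy edits of $S$ exchanged})-(\text{number of light edits of $S$ exchanged}).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The first assertion holds because the $t$ free steps exhaust both budgets. At one of these steps, let $c$ be the common first unread symbol and let $e=w_j$. Both pieces belong to $\{\varnothing,c,ce\}$. Let $\bv$ be the sequence read by the following plain steps, up to the next active step or the end. By freeness and separation, $|\bv|\geq K-2$, and $\bv$ has at least $K-3$ runs if the step is deleting. Suppose the two pieces differ.
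\begin{itemize}
\item If they are $c$ and $\varnothing$, then $c\bv$ and $\bv$ agree in their first $K-2$ symbols. So $\bv$ begins with $c^{K-2}$.
\item If they are $ce$ and $\varnothing$, then in the same way the first $K-2$ symbols of $\bv$ are $cece\cdots$.
\item If they are $ce$ and $c$, then $\bv$ contains a symbol other than $e$. The overlap therefore has the form $ce\cdots e$ and has at most two runs, contrary to freeness.
\end{itemize}
Thus the pieces are twins in the stretch containing the beginning of $\bv$. Replace the pieces of $\bx$ by those of $\by$, one at a time. Each change is a pump of that stretch, which gives \eqref{eq:delta}.
\end{IEEEproof}

\section{Read Coverage for Channels with Insertions}\label{sec:ins}

This section proves the following three theorems.

\begin{theorem}\label{thm:edit}
Let $t\geq2$, $D=2q-1$, and $\psi(\phi)=\phi^2(D-2\phi)^{t-2}/(t-2)!$. Then
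\[
N(n;\cE_t)=\max\Big\{\psi\big(\min\{\tfrac12,\tfrac Dt\}\big),\ \big(1-\tfrac1q\big)^2\psi\big(\min\{\tfrac q2,\tfrac Dt\}\big)\Big\}\,n^t+O(n^{t-1/2}).
\]
\end{theorem}

\begin{theorem}\label{thm:coded}
Let $1\leq d\leq2t$. If $d\leq4\lfloor t/2\rfloor$, then $N(n,d;\cE_t)=\Theta(n^t)$, with the coefficient given in Theorem \ref{thm:profile} below. Otherwise $N(n,d;\cE_t)=\Theta(n^{t-1})$. In particular, for even $t$ and $d\in\{2t-1,2t\}$,
\[
N(n,d;\cE_t)=\frac{n^t}{2^t\,((t/2)!)^2}+O(n^{t-1/2}).
\]
\end{theorem}

For the third statement, let the variables $X,Y,Z$ mark deletions, insertions, and substitutions, respectively, and define
\[
G_k(\alpha,\beta)=\sum_{h\geq k}\sum_{l\geq0}\frac{\alpha^h\beta^l}{(h+l)!}.
\]

\begin{theorem}\label{thm:abs}
Let $b\geq1$ and $a+s\geq1$. Then $N(n;\cB_{a,b,s})=\max\{\gamma_1,\gamma_2\}\,n^t+O(n^{t-1/2})$, where
\begin{align*}
\gamma_1&=(q-1)^{b+s}\max\,[X^aY^bZ^s]\,G_1(\theta_1Z,\theta_1Y)\,G_1(\theta_2Y,\theta_2Z)\exp\big(\theta_0(X+Y+Z)\big),\\
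\gamma_2&=\frac{(q-1)^s}{s!}\max\,[X^aY^b]\,G_1(\theta_1X,\theta_1Y)\,G_1(\theta_2Y,\theta_2X)\exp\big(\theta_0X+(q-2+\theta_0)Y\big).
\end{align*}
Both maxima are over $\theta_0,\theta_1,\theta_2\geq0$ with sum one. We have $\gamma_1>0$ if $s\geq1$, and $\gamma_2>0$ if $a\geq1$.
\end{theorem}

\begin{remark}
For $(a,b,s)=(0,1,1)$ the coefficient is $(q-1)^2/4$, which agrees with \cite{AY} when $q=2$. For $(1,1,0)$ it is $1/4$, and for $(1,1,1)$ it is $\max\{(q-1)^2/27,(q-1)/4\}$.

For $t\geq2D$, the coefficient in Theorem \ref{thm:edit} is $(1-\frac1t)(1-\frac2t)^{t-2}D^t/t!$. Lemma \ref{lem:weight} below, with $\bx=\by$, bounds every ball by $(Dn)^t/t!+O(n^{t-1})$. So for large $t$, the receiver may need a fraction of about $\exp(-2)$ of the size of a largest ball.
\end{remark}

We first count the intersection for a given pair of centers. We then express the extremal problem as a finite-dimensional maximization, and finally evaluate it.

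\subsection{The Intersection for a Given Pair}

Let $\cB$ be $\cE_t$ or $\cB_{a,b,s}$, and let $\bx,\by\in\Sigma_q^n$. When $\bx\sim\by$, call a stretch $S$ \emph{special} if $\Delta_S\neq0$, and put $k_S=|\Delta_S|/p_S$. The pair is \emph{admissible} if $\bx\sim\by$, $\sum_Sk_S\leq t$, and, in the case of $\cB_{a,b,s}$,
\begin{equation}\label{eq:balance}
\sum_{S:\,p_S=2}\Delta_S=0.
\end{equation}

Let $A$ be a set of $t$ edits of $\bx$. In the case of $\cB_{a,b,s}$, we require that it consist of $a$ deletions, $b$ insertions, and $s$ substitutions. Let $h_S$ and $l_S$ be the numbers of heavy and light edits of $S$ in $A$. Call $A$ \emph{feasible} if $h_S\geq k_S$ whenever $\Delta_S>0$, and $l_S\geq k_S$ whenever $\Delta_S<0$. Define
\[
\omega(A)=\prod_{S\text{ special}}\binom{h_S+l_S}{h_S}^{-1},\qquad W(\bx,\by)=\sum_{A\text{ feasible}}\omega(A).
\]

\begin{lemma}\label{lem:weight}
If $(\bx,\by)$ is not admissible, then $|\cB(\bx)\cap\cB(\by)|=O(n^{t-1})$. If it is admissible and all stretches that are not special have length at most $L\geq1$, then
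\[
W(\bx,\by)-O(Ln^{t-1})\leq|\cB(\bx)\cap\cB(\by)|\leq W(\bx,\by)+O(n^{t-1}).
\]
\end{lemma}

\begin{IEEEproof}
By Lemmas \ref{lem:leftmost} and \ref{lem:count}, all but $O(n^{t-1})$ elements of the intersection have a joint parsing that respects the budgets of $\cB$ and contains $t$ separated free steps. For such a parsing, Lemma \ref{lem:structure} shows that $\bx\sim\by$, that $\sum k_S\leq t$, and that the edits of $\bx$ form a feasible set. In the case of $\cB_{a,b,s}$, both sides use exactly $a$ deletions, so \eqref{eq:delta} also gives \eqref{eq:balance}. This proves the first assertion.

Now let the pair be admissible. Call $A$ \emph{good} if its positions are at least $K$ away from each other, from the ends of $\bx$, and from the ends of the special stretches. Only $O(n^{t-1})$ sets are not good. Let $A$ be good and feasible, with output $\bw$. Each heavy or light edit of a special stretch $S$ is followed by at least $K-2$ unedited symbols of $S$. Exchanging it therefore pumps $S$, and gives a leftmost parsing of the pumped sequence along the same $\bw$. This has two consequences.
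\begin{itemize}
\item Exchange $k_S$ heavy edits in each $S$ with $\Delta_S>0$, and $k_S$ light edits in each $S$ with $\Delta_S<0$. The result is a parsing of $\by$ of total cost $t$. Under \eqref{eq:balance}, all three costs are unchanged. Hence $\bw\in\cB(\bx)\cap\cB(\by)$.
\item In each special $S$, choose anew which $h_S$ of its $h_S+l_S$ heavy or light edits are heavy. The pumps cancel. We obtain $1/\omega(A)$ distinct feasible sets of edits of $\bx$, each with output $\bw$ and weight $\omega(A)$. We call them the \emph{class} of $A$.
\end{itemize}
Each class has total weight one, and classes with different outputs are disjoint. This proves the upper bound.

For the lower bound, note that two good sets with the same output give a joint parsing of $(\bx,\bx)$. Discard every good set that occurs in such a joint parsing without $t$ separated free steps. By Lemma \ref{lem:count}, this removes $O(n^{t-1})$ sets. Discard also the $O(Ln^{t-1})$ sets having two edits in one stretch that is not special.

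Let $A$ and $A'$ be remaining feasible sets with the same output. By Lemma \ref{lem:structure} applied to $(\bx,\bx)$, the set $A'$ is obtained from $A$ by exchanging equally many heavy and light edits in each stretch. No exchange can occur in a stretch that is not special, so $A'$ lies in the class of $A$. Thus the remaining feasible sets with a given output have total weight at most one, and the lower bound follows.
\end{IEEEproof}

\subsection{Profiles}

\begin{definition}
A \emph{profile} is a nonempty list $\pi=((p_j,\Delta_j,\theta_j))_{j=1}^m$, where $p_j\in\{1,2\}$, $\Delta_j$ is a nonzero multiple of $p_j$, and $\theta_j\geq0$. With $k_j=|\Delta_j|/p_j$, we require
\[
\sum_{j=1}^m\Delta_j=0,\qquad\sum_{j=1}^mk_j\leq t,\qquad\theta_0:=1-\sum_{j=1}^m\theta_j\geq0.
\]
Every profile is \emph{admissible} for $\cE_t$. It is admissible for $\cB_{a,b,s}$ if $\sum_{j:p_j=2}\Delta_j=0$. Put $\|\pi\|=\sum_j|\Delta_j|$ and
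\[
F_\pi(X,Y,Z)=\exp\big(\theta_0(X+(q-1)Y+(q-1)Z)\big)\prod_{j=1}^mf_j,
\]
where for $\Delta_j>0$,
\[
f_j=\begin{cases}
G_{k_j}\big((q-1)\theta_jZ,(q-1)\theta_jY\big),&\text{if }p_j=1;\\
G_{k_j}(\theta_jX,\theta_jY)\exp\big(\theta_j((q-2)Y+(q-1)Z)\big),&\text{if }p_j=2.
\end{cases}
\]
For $\Delta_j<0$, the two arguments of $G_{k_j}$ are interchanged. The \emph{value} $V(\pi)$ is $[\xi^t]F_\pi(\xi,\xi,\xi)$ for $\cE_t$, and $[X^aY^bZ^s]F_\pi$ for $\cB_{a,b,s}$.
\end{definition}

\begin{theorem}\label{thm:profile}
Let $\cB$ be $\cE_t$ or $\cB_{a,b,s}$, and let $1\leq d\leq 2t$. Then
\[
N(n,d;\cB)=\max\{V(\pi):\pi\text{ admissible},\ \|\pi\|\geq d\}\cdot n^t+O(n^{t-1/2}).
\]
If there is no such profile, then $N(n,d;\cB)=O(n^{t-1})$.
\end{theorem}

\begin{IEEEproof}
The maximum exists, since it is taken over finitely many polynomials on simplices.

\emph{Upper bound.} By Lemma \ref{lem:weight}, it suffices to consider an admissible pair with $d_E(\bx,\by)\geq d$. Its special stretches, with $\theta_S=(|S|-1)/n$, form an admissible profile $\pi$. By \eqref{eq:dist}, $\|\pi\|\geq d$.

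Assign position $i$ to a special stretch $S$ if $i,i+1\in S$. No position is assigned twice. The available edits are as follows.
\begin{itemize}
\item A constant $S$ has $(q-1)\theta_Sn$ heavy edits, equally many light edits, and no others.
\item An alternating $S$ has $\theta_Sn$ heavy edits, equally many light edits, $(q-2)\theta_Sn$ other insertions, and $(q-1)\theta_Sn$ substitutions.
\item Each of the $\theta_0n-1$ unassigned positions has $q-1$ insertions, $q-1$ substitutions, and at most one deletion.
\end{itemize}
Choosing $h$ of $\lambda n$ heavy edits and $l$ of $\lambda n$ light edits contributes the weight
\[
\binom{\lambda n}{h}\binom{\lambda n}{l}\binom{h+l}{h}^{-1}=\frac{(\lambda n)^{h+l}}{(h+l)!}+O(n^{h+l-1}).
\]
Unrestricted choices from the other groups give the exponential factors of $F_\pi$. Therefore
\begin{equation}\label{eq:W}
W(\bx,\by)\leq V(\pi)n^t+O(n^{t-1}).
\end{equation}
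If only $O(\sqrt n)$ unassigned positions lack a deletion, then $W(\bx,\by)=V(\pi)n^t+O(n^{t-1/2})$.

\emph{Lower bound.} Given an admissible profile $\pi$, let $\bu=(0^{2t}1)^{10t}$ and
\begin{equation}\label{eq:pair}
\bx=\bu\,\bm{s}_1\,\bu\,\bm{s}_2\cdots\bu\,\bm{s}_m\,\bu\,\bv.
\end{equation}
Here $\bm{s}_j$ is a prefix of $000\cdots$ if $p_j=1$, and of $0101\cdots$ if $p_j=2$. The sequence $\bv$ is a prefix of the infinite repetition of $(01)^{\lceil\sqrt n\rceil}0$. Alternating segments of this order of length are also used in \cite{BEY} to obtain large balls. Choose $|\bm{s}_j|=\theta_jn+O(1)$ and $|\bv|=\theta_0n+O(1)$ so that $|\bm{s}_j|\geq t+3$ and $|\bx|=n$. Define $\by$ in the same way, with lengths $|\bm{s}_j|-\Delta_j$. Note that $|\Delta_j|\leq\|\pi\|/2\leq t$.

The $\bm{s}_j$ lie in different stretches, each extending beyond $\bm{s}_j$ by $O(1)$ symbols. So the pair is admissible, and its profile is $\pi$ up to errors $O(1/n)$ in the $\theta_j$. All other stretches have length $O(\sqrt n)$, and only $O(\sqrt n)$ unassigned positions lack a deletion. By Lemma \ref{lem:weight}, the intersection has size $V(\pi)n^t+O(n^{t-1/2})$.

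It remains to show that $d_E(\bx,\by)\geq\|\pi\|$. An optimal alignment has at most $2t$ edits. Since $|\bx|=|\by|$, the indices of aligned symbols differ by at most $t$. Number the copies of $\bu$ from $0$ to $m$. The starting index of copy $j$ in $\bx$ minus that in $\by$ is $\sigma_j=\Delta_1+\cdots+\Delta_j$, and $|\sigma_j|\leq t$. In this copy, some period $0^{2t}1$ other than the first and last is untouched by the edits. It is aligned inside copy $j$ of $\by$, at most $2t$ places from the corresponding period. The ones of $\bu$ are $2t+1$ places apart, so it is aligned with that very period. Thus the alignment passes in order through the offsets $\sigma_0,\ldots,\sigma_m$. This takes at least $\sum_j|\Delta_j|$ insertions and deletions.
\end{IEEEproof}

\subsection{Evaluation of the Maximum}

Coefficientwise, $G_{k+1}(\alpha,\beta)\leq G_k(\alpha,\beta)\leq\exp(\alpha+\beta)$. Hence no coefficient of $F_\pi$ decreases if we lower some $k_j$, or if we remove an entry and add its $\theta_j$ to $\theta_0$. We call these operations \emph{relaxations}.

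\begin{IEEEproof}[Proof of Theorem \ref{thm:abs}]
In an admissible profile, the $\Delta_j$ of each period sum to zero. So there are two entries with the same period $p$ and opposite signs. Relax the profile to $((p,p,\theta_1),(p,-p,\theta_2))$, which is again admissible. The largest values of these profiles for $p=1$ and $p=2$ are $\gamma_1$ and $\gamma_2$. Apply Theorem \ref{thm:profile} with $d=1$. Positivity follows by taking all $\theta_i>0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:edit}]
We have $G_k(\alpha,\alpha)=\sum_{i\geq k}(i-k+1)\alpha^i/i!$. In particular, $G_1(\alpha,\alpha)=\alpha\exp(\alpha)$, and $G_2(\alpha,\alpha)\leq\frac12\alpha^2\exp(\alpha)$ coefficientwise. The signs of the $\Delta_j$ do not affect the value.

Suppose two entries have the same period. Relax the profile to these two, with $k_1=k_2=1$. For periods two and one, respectively, the resulting value is
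\begin{equation}\label{eq:two}
\frac{\theta_1\theta_2(D-\theta_1-\theta_2)^{t-2}}{(t-2)!}\qquad\text{and}\qquad\frac{(q-1)^2\theta_1\theta_2(D-q\theta_1-q\theta_2)^{t-2}}{(t-2)!}.
\end{equation}
Both expressions are attained by profiles, by taking opposite signs. For a fixed sum $\theta_1+\theta_2$, both are largest at $\theta_1=\theta_2=\theta\leq\frac12$, where they equal $\psi(\theta)$ and $(1-1/q)^2\psi(q\theta)$. On $[0,D/2]$, the function $\psi$ increases up to $D/t$ and decreases afterwards. This gives the two terms in the theorem.

Every other profile has exactly two entries, say with $p_1=2$ and $p_2=1$. Then $k_2\geq2$ and $t\geq3$. Put $R=D-q\theta_2$, $\rho=\theta_1/R$, and $g=t-2$. Relaxing to $k_1=1$ and $k_2=2$ gives
\[
V(\pi)\leq\frac{(q-1)^2\theta_2^2}{2}\cdot\frac{\theta_1(R-\theta_1)^{g-1}}{(g-1)!}
=2g\rho(1-\rho)^{g-1}\cdot\frac{(q-1)^2(\theta_2/2)^2R^{g}}{g!}.
\]
Since $R\geq q(1-\theta_2)\geq2\theta_1$, we have $\rho\leq\frac12$. For $g\geq2$, we also have $g\rho(1-\rho)^{g-1}\leq(1-1/g)^{g-1}\leq\frac12$. So the first factor on the right is at most one for all $g\geq1$. The second factor is the second expression in \eqref{eq:two} with both parameters equal to $\theta_2/2$. Such profiles therefore do not increase the maximum.
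\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:coded}]
The number $\|\pi\|$ is even and at most $2t$. Equality requires that all periods be two and that $\sum k_j=t$. In that case the entries of each sign have $\sum k_j=t/2$, so $t$ is even. Hence $\|\pi\|\leq4\lfloor t/2\rfloor$. For $t\geq2$, this bound is attained by
\[
\pi^*=\big((2,2\lfloor t/2\rfloor,\tfrac12),(2,-2\lfloor t/2\rfloor,\tfrac12)\big),
\]
which has positive value. Theorem \ref{thm:profile} now gives the order $n^t$ for $d\leq4\lfloor t/2\rfloor$, and the bound $O(n^{t-1})$ otherwise.

If $t$ is even and $d\geq2t-1$, then $\|\pi\|=2t$ and $V(\pi)=\prod_j\theta_j^{k_j}/k_j!$. Let $\theta_+$ and $\theta_-$ be the sums of the $\theta_j$ over the entries of each sign. By the multinomial theorem,
\[
V(\pi)\leq\frac{(\theta_+\theta_-)^{t/2}}{((t/2)!)^2}\leq\frac{1}{2^t((t/2)!)^2},
\]
with equality for $\pi^*$.

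Finally, let $t\geq3$ be odd, and take the pair \eqref{eq:pair} for $\pi^*$ with length $n-2$. Lemma \ref{lem:weight}, applied with radius $t-1$, gives $\Omega(n^{t-1})$ sequences $\bw\in\cE_{t-1}(\bx)\cap\cE_{t-1}(\by)$. Each $\bw01$ lies in $\cE_t(\bx00)\cap\cE_t(\by11)$. An optimal alignment of $\bx00$ and $\by11$ has at most $2t$ edits. As in the proof of Theorem \ref{thm:profile}, it spends at least $2t-2$ of them before reaching offset zero in the last copy of $\bu$. The remaining suffixes differ by two in their numbers of ones, so they need two more edits. Thus $d_E(\bx00,\by11)=2t$, as required. For $t=1$, use $0^n$ and $0^{n-2}11$.
\end{IEEEproof}

\section{Read Coverage for Deletions and Substitutions}\label{sec:ds}

Without insertions there are no light edits, and the term of order $n^t$ vanishes. We now determine the next term.

\begin{theorem}\label{thm:ds}
Let $a,s\geq1$ and $t=a+s$. Put
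\[
\beta_1=\frac{(q-1)^s}{(a-1)!\,s!},\qquad\beta_2=\frac{(q-1)^{s-1}}{a!\,(s-1)!},\qquad
\eta=\frac{(q-1)^{s+1}-2(q-\frac32)^{s+1}+(q-2)^{s+1}}{(a-2)!\,(s+1)!},
\]
with $\eta=0$ when $a=1$. Then
\[
N(n;\cB_{a,0,s})=\big(\max\{2\beta_1+2\beta_2,\ \beta_1+q\beta_2\}+\eta\big)n^{t-1}+O(n^{t-2}).
\]
If the centers are required to have Hamming distance at least two, the coefficient is $2\beta_1+2\beta_2+\eta$.
\end{theorem}

\begin{remark}
For $a=1$ and $s=1,2$, the last coefficient is $2q$ and $q^2-1$, in agreement with \cite{SCQ1} and \eqref{eq:song}. The term $\eta$ first appears at $a=2$. It counts descendants that do not arise from a common single-error descendant of the two centers.
\end{remark}

For distinct $\bx,\by\in\Sigma_q^n$, let
\[
\mathcal Z_1=\cB_{1,0,0}(\bx)\cap\cB_{1,0,0}(\by),\qquad\mathcal Z_2=\cB_{0,0,1}(\bx)\cap\cB_{0,0,1}(\by).
\]
Call the pair \emph{shifted} if $\bx\sim\by$ and there are exactly two special stretches $S_1,S_2$, both alternating, with $\Delta_{S_1}=2$ and $\Delta_{S_2}=-2$. Its \emph{core} $\bz_0\in\Sigma_q^{n-2}$ is obtained by removing one period from $S_1$ in $\bx$, or equivalently from $S_2$ in $\by$. The core and its two stretches, still denoted by $S_1,S_2$, depend only on the pair. A \emph{flip} in an alternating stretch replaces one of its symbols by the other symbol of that stretch.

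\begin{lemma}\label{lem:ds}
All but $O(n^{t-2})$ sequences $\bw\in\cB_{a,0,s}(\bx)\cap\cB_{a,0,s}(\by)$ satisfy one of the following.
\begin{itemize}
\item[(a)] $\bw\in\cB_{a-1,0,s}(\bz)$ for some $\bz\in\mathcal Z_1$.
\item[(b)] $\bw\in\cB_{a,0,s-1}(\bz)$ for some $\bz\in\mathcal Z_2$.
\item[(c)] $a\geq2$, the pair is shifted, and $\bw$ is the output of a set of $a-2$ deletions and $s+1$ substitutions of $\bz_0$ that includes a flip in each of $S_1$ and $S_2$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
By Lemmas \ref{lem:leftmost} and \ref{lem:count}(ii), we may assume that $\bw$ has a joint parsing that respects the budgets and contains $t-1$ separated free steps. Call these steps \emph{anchors}. Each side pays at least one at every anchor, and so has at most one \emph{spare} edit beyond this. In particular, there are at most two other active steps, and every piece has length at most three.

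We attach a \emph{block} of consecutive steps to each anchor. If the anchor is not deleting, its two pieces are the same symbol, and it forms a block by itself.

If the anchor is deleting, consider the first $K-1$ runs of its overlap. No other anchor has its position there. The at most three active steps there read at most five symbols of $\bx$. The remaining symbols form at most three segments read by plain steps, and one of these segments, $\bv$, has at least eight runs. The block consists of the steps from the anchor up to the start of $\bv$. The blocks and these segments are pairwise disjoint.

Let $\bp$ and $\bp'$ be the parts of $\bx$ and $\by$ read in a block, and let $\delta=|\bp|-|\bp'|$. Each side has at most two edits in the block, so $|\delta|\leq2$. For a deleting anchor, $\bp\bv$ lies in the overlap, so both $\bp\bv$ and $\bp'\bv$ are prefixes of the unread part of $\by$. If $\delta=0$, it follows that $\bp=\bp'$. If $\delta\neq0$, then $\bv$ has period $|\delta|$, and the longer of $\bp,\bp'$ is the shorter followed by the first $|\delta|$ symbols of $\bv$. As $\bv$ is not constant, $\delta=\pm2$ and $\bv$ is alternating.

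\emph{Case 1: every block has $\delta=0$.} Obtain $\bz$ from $\bw$ by replacing the output of each block by its $\bp=\bp'$. Only spare edits occur outside the blocks, so $\bz$ is within one edit of each center. Since $\bx\neq\by$, at least one side has an edit outside the blocks. If this edit is a deletion, then $\bz\in\mathcal Z_1$, and the edits of that side inside the blocks give (a). If it is a substitution, they give (b) in the same way.

\emph{Case 2: some block has $\delta=\pm2$.} One side has two deletions in this block and so uses its spare edit. Steps outside the blocks can then change the length difference by at most one. Since $|\bx|=|\by|$, another block must have the opposite value of $\delta$, and it uses the other spare edit. In each of these two blocks, one side therefore has exactly two deletions, and the other has only a substitution at the anchor. Every other block has $\bp=\bp'$ and one edit on each side, and there are no edits outside the blocks.

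Obtain $\bz_0$ by keeping the shorter of $\bp,\bp'$ in both exceptional blocks. Each of $\bx,\by$ arises from $\bz_0$ by one pump of an alternating stretch. The two stretches differ because $\bx\neq\by$. So the pair is shifted with core $\bz_0$, and $\bw$ is the output of $a-2$ deletions and $s+1$ substitutions of $\bz_0$.

Consider the substitution in the exceptional block whose segment $\bv$ lies in $S_i$. If its position lies in $S_i$, then $\bp$ and $\bp'$ use only the two symbols of $S_i$. The substituted symbol is retained by the side with two deletions, so it is one of these two symbols. The substitution is thus a flip. Otherwise, its position precedes $S_i$ by fewer than $K$ runs. It is also within three places of a run boundary, because the anchor is deleting. There are $O(1)$ such positions in $\bz_0$, and they account for $O(n^{t-2})$ outputs. All other outputs satisfy (c).
\end{IEEEproof}

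\begin{IEEEproof}[Proof of Theorem \ref{thm:ds}]
\emph{Upper bound.} Counting choices of edits shows that each ball in (a) has size at most $\beta_1n^{t-1}+O(n^{t-2})$, and each ball in (b) has size at most $\beta_2n^{t-1}+O(n^{t-2})$.

Two distinct sequences have at most two common single-deletion descendants \cite{Lev-JCTA}, so $|\mathcal Z_1|\leq2$. If $d_H(\bx,\by)\geq2$, then $|\mathcal Z_2|\leq2$. If the centers differ only at index $k$, then $|\mathcal Z_2|=q$ and $|\mathcal Z_1|=1$. To see the latter, suppose that deleting $x_i$ and $y_j$ gives the same sequence, where by symmetry $i\leq j$. Then $i\leq k\leq j$, and $x_h=y_h=x_{h+1}$ for $i\leq h<k$. So the result equals $\bx$ with $x_k$ deleted.

For (c), let $\theta_i=(|S_i|-1)/n$ and $Q=q-1$, so that $\theta_1+\theta_2\leq1$. By inclusion--exclusion, the number of edit sets in (c) is at most
\begin{equation}\label{eq:flip}
\frac{Q^{s+1}-(Q-\theta_1)^{s+1}-(Q-\theta_2)^{s+1}+(Q-\theta_1-\theta_2)^{s+1}}{(a-2)!\,(s+1)!}\,n^{t-1}+O(n^{t-2}).
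\end{equation}
The numerator is nondecreasing in each $\theta_i$. On $\theta_1+\theta_2=1$ it is concave and symmetric. The coefficient is therefore largest at $\theta_1=\theta_2=\frac12$, where it equals $\eta$. Lemma \ref{lem:ds} now gives both upper bounds.

\emph{Lower bound.} Let $k=\lfloor n/4\rfloor$, and let $\bv$ and $\bv'$ be the prefixes of length $n-2k-3$ of $0101\cdots$ and $2020\cdots$. Consider the pairs
\begin{align*}
\bx&=(01)^k\,010\,\bv,&\by&=(01)^k\,001\,\bv;\\
\bx&=(01)^k\,010\,\bv',&\by&=(01)^k\,020\,\bv'\quad(q\geq3).
\end{align*}
The first has Hamming distance two and $(|\mathcal Z_1|,|\mathcal Z_2|)=(2,2)$. The second has $(|\mathcal Z_1|,|\mathcal Z_2|)=(1,q)$, and is not needed for $q=2$. Both are shifted, with cores $(01)^k0\bv$ and $(01)^k0\bv'$, and with $|S_1|,|S_2|=n/2+O(1)$.

For either pair, list all $(\bz,A)$ where $\bz$ is a center occurring in (a), (b), or (c), and $A$ is a spread set of exactly $t-1$ edits of $\bz$ of the kind specified there. Each center has $n-O(1)$ runs, so the list has
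\[
(|\mathcal Z_1|\beta_1+|\mathcal Z_2|\beta_2+\eta)n^{t-1}+O(n^{t-2})
\]
members. Their outputs lie in both balls. This is clear for (a) and (b). For (c), let the flip in $S_1$ replace $c$ by $e$. The sequence $\bx$ is $\bz_0$ with this $c$ replaced by $cec$, and two deletions turn $cec$ into $e$. Thus $\bx$ reaches the output with $a$ deletions and $s$ substitutions. The flip in $S_2$ does the same for $\by$.

Two different members with the same output give a joint parsing of their centers, with cost $t-1$ on each side and no insertions. Apply Section \ref{sec:structure} with $t-1$ in place of $t$. If this parsing contained $t-1$ separated free steps, Lemma \ref{lem:structure} would force the two members to coincide, since every exchange involves an insertion. By Lemma \ref{lem:count}(i), there are only $O(n^{t-2})$ such coincidences of outputs. This proves the lower bounds.
\end{IEEEproof}

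\section{Reconstruction Codes for $t$ Edits}\label{sec:codes}

By Theorem \ref{thm:coded}, minimum distance alone lowers the exponent of the worst-case read coverage by at most one, until it suffices to correct all $t$ errors. The extremal pairs, however, contain long periodic substrings. Sun and Ge \cite[Section IV]{SG25} reduced the read coverage for deletions by discarding sequences with many runs, at constant cost in redundancy. Discarding sequences with long periodic substrings plays the same role here, and it changes the exponent.

\begin{theorem}\label{thm:codes}
Let $1\leq d\leq2t$, and let $\cC\subseteq\Sigma_q^n$ have minimum edit distance at least $d$ and redundancy $r$. Then some subcode $\cC'$ with redundancy at most $r+1$ satisfies
\[
\nu(\cC';\cE_t)=O\big(n^{t-\lceil d/2\rceil}(r+\log n)^{2t}\big).
\]
\end{theorem}

\begin{IEEEproof}
Put $P=\lceil r+\log(4tn)\rceil+2t$. At most $2tn\,q^{n-P+2t}\leq|\cC|/2$ sequences contain a substring of length $P$ with a period at most $2t$. Remove them from $\cC$ to obtain $\cC'$.

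Consider a joint parsing of distinct $\bx,\by\in\cC'$. Group its active steps into \emph{clusters}, joining consecutive active steps whenever fewer than $P$ plain steps lie between them. The parts $\bp,\bp'$ of $\bx,\by$ read in a cluster have length $O(P)$, and their lengths differ by at most $2t$.

If $\bp\neq\bp'$, we claim that the first step of the cluster has an overlap of length $O(P)$. This is clear if fewer than $P$ steps follow the cluster. Otherwise, let $\bv$ be read by the next $P$ steps, which are plain. If one of $\bp\bv,\bp'\bv$ were a prefix of the other, then $|\bp|\neq|\bp'|$ and $\bv$ would have a period at most $2t$. This is excluded, so the claim holds. As in Lemma \ref{lem:count}, the position of this step has $O(P)$ choices given the earlier active steps. The same is true of every active step that is not first in its cluster.

If $\bp=\bp'$, the two unread parts at the first step begin with the same symbol, so the cluster costs at least one on each side. The clusters with $\bp\neq\bp'$ cost at least $d_E(\bx,\by)\geq d$ in total over both sides, by the triangle inequality. Hence at most $\lfloor(2t-d)/2\rfloor=t-\lceil d/2\rceil$ clusters have $\bp=\bp'$. Each has $O(n)$ starting positions. As there are at most $2t$ active steps, the number of joint parsings is $O(n^{t-\lceil d/2\rceil}P^{2t})$. By Lemma \ref{lem:leftmost}, this bounds $|\cE_t(\bx)\cap\cE_t(\by)|$.
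\end{IEEEproof}

\end{document}
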